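\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Imag}{Im}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}[defin]{Remark}
\newtheorem{np}[defin]{}
\newenvironment{npar}[1]{\begin{np}\textbf{#1.}}{\end{np}}
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{prop}[defin]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\ii}{\mathrm{i}}
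\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\fh}{\mathfrak{h}}
\numberwithin{equation}{section}

\begin{document}

\title[Degeneration at the cusps of ball quotients]{Degeneration of arbitrary variations of Hodge structure at the cusps of ball quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how an arbitrary polarizable variation of Hodge structure, automorphic or not, degenerates at a cusp of a ball quotient of any dimension. We determine which sets of weights occur and, up to a scalar, with which multiplicities. For surfaces, in particular for Picard modular surfaces, we determine exactly which Hodge numbers occur.
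\end{abstract}

\maketitle

\section{Introduction}

\begin{np}
Let $j:S\hookrightarrow S^*$ be the Baily--Borel compactification of a Picard modular surface and $i$ the inclusion of a cusp. Ancona \cite[Theorems 1.5 and 4.11]{Anc} computed the weights and types of $i^*R^kj_*\V$ when the variation of Hodge structure $\V$ is \emph{automorphic}, that is, attached to an algebraic representation of the unitary group. If $\V$ has weight $w$ and the representation is regular, he found that the weights $k+w$ and $k+w+1$ are absent. Wildeshaus \cite{WPic} turned this gap into a construction of motives.

Such computations have since been made by Clo\^itre for Picard varieties over CM fields \cite{Clo}, by Wildeshaus for Siegel threefolds \cite{WSie} and by Cavicchi for Hilbert--Siegel varieties of genus two \cite{Cav}. They combine Kostant's theorem with the general formulas of Pink \cite{Pink} and Burgos--Wildeshaus \cite{BW}, so they all require $\V$ to be automorphic.

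Lattices in $\PU(n,1)$ need not be superrigid, and a Picard modular surface can carry variations which degenerate unlike any automorphic one (Proposition \ref{global}). In this paper we drop the automorphy hypothesis, allow any dimension, and describe all possible answers.
\end{np}

\begin{np}\label{setting}
Let $n\geq2$ and $S=\Gamma\backslash\mathbb{B}^n$, where $\Gamma\subset\PU(n,1)$ is a torsion-free non-uniform lattice whose parabolic elements are unipotent. It need not be arithmetic. Let $j:S\hookrightarrow S^*$ be the minimal compactification and $i:\{o\}\hookrightarrow S^*$ a cusp. By a \emph{variation} we mean a polarizable complex variation of Hodge structure $\V$, of some weight $w$, on a punctured neighbourhood of $o$. We study the mixed Hodge structures
\[\cH^k=i^*R^kj_*\V .\]
They vanish for $k\geq 2n$. By duality, the types $(p,q)$ of $\cH^k$ correspond to the types $(w+n-q,w+n-p)$ of $\cH^{2n-1-k}$. So it suffices to consider $k<n$.
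\end{np}

\begin{thm}\label{sets}
Let $\Sigma_0,\dots,\Sigma_{n-1}$ be finite sets of integers, not all empty. There is a variation of weight $w$ such that $\Sigma_k$ is the set of weights of $\cH^k$ for all $k<n$ if and only if no $\Sigma_k$ is empty and
\[\min\Sigma_0<\dots<\min\Sigma_{n-1},\qquad \max\Sigma_0<\dots<\max\Sigma_{n-1}\leq w+n-1 .\]
\end{thm}

\begin{np}\label{tables}
We will deduce this from a statement with multiplicities. The \emph{weight table} $t(\V)$ is the array
\[t_{k,d}=\dim\gr^W_{w+k-d}\cH^k\qquad(0\leq k<n,\ d\in\Z).\]
Let $\lambda=(\lambda_1\geq\dots\geq\lambda_n\geq0)$ be a partition. Define $t^\lambda$ to be the array whose row $k$ has a single non-zero entry, placed at $d=\lambda_{k+1}$ and equal to the dimension of the irreducible representation of $\Sp_{2n-2}$ of highest weight
\[(\lambda_1+1,\dots,\lambda_k+1,\lambda_{k+2},\dots,\lambda_n).\]
We will see that $t^\lambda$ is the weight table of a variation built from a family of abelian $n$-folds. Our main result says that these symplectic tables generate all the others.
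\end{np}

\begin{thm}\label{cone}
The weight table of any variation can be written, in a unique way, as
\[t(\V)=c_1t^{\lambda^{1}}+\dots+c_rt^{\lambda^{r}},\]
where $\lambda^1\subsetneq\dots\subsetneq\lambda^r$ is a chain of partitions and $c_1,\dots,c_r$ are positive rational numbers. Conversely, every non-negative rational combination of the $t^\lambda$ has a positive multiple which is the weight table of a variation of $\Q$-Hodge structure, of any prescribed weight.
\end{thm}

The local fundamental group at $o$ has infinite cyclic centre, generated by an element $T$. Let $V^u$ be the largest subspace of a fibre of $\V$ on which the whole group acts unipotently. Let $h_d$ be the number of Jordan blocks of size $d+1$ of $T$ on $V^u$. The following extends \cite[Corollary 1.6]{Anc}, which concerns the case $g=1$.

\begin{cor}\label{gap}
For any variation and any $g\geq1$ the following are equivalent:
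\begin{enumerate}
\item for all $k$, no weight of $\cH^k$ lies in $[w+k-g+1,\,w+k+g]$;
\item this holds for $k=n-1$;
\item the coefficients of $u,u^2,\dots,u^g$ vanish in
\[E(u)=(u-2+u^{-1})^{n-1}\sum_{d\geq0}h_d\,(u^{d+1}-u^{-d-1}).\]
\end{enumerate}
For $n=2$, condition \textup{(3)} says that $h_d=(d+1)h_0$ for all $d\leq g$.
\end{cor}

\begin{np}\label{intervals}
For surfaces we obtain the Hodge types, and no scalar is needed. Give the variables of $R=\C[x,y]$ the types $(-1,0)$ and $(0,-1)$. To a type $(p,q)$ with $p+q\leq w+1$ attach the interval
\[I(p,q)=\{s\in\Z: p\leq s\leq w+1-q\}.\]
It has $w+2-p-q$ elements and it determines $(p,q)$. Lists are finite and may have repetitions.
\end{np}

\begin{thm}\label{surfaces}
Let $n=2$ and fix $w$.
\begin{enumerate}
\item Each variation of weight $w$ has an associated bigraded $R$-module $M$, of finite length and generated in weight $w$, such that
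\[\gr^W\cH^0\cong\Tor_2^R(M,\C)(-1),\qquad \gr^W\cH^1\cong\Tor_1^R(M,\C)(-1).\]
Every such module comes from a variation.
\item Two lists of types of weight at most $w+1$ are those of $\cH^0$ and $\cH^1$ for some variation if and only if the following holds for every $s\in\Z$. There is a bijection from the intervals of the first list containing $s$ to the intervals of the second list containing $s$, which sends each interval to a proper subinterval.
\item Let $(c_\alpha)$ and $(b_\beta)$ be lists of positive integers. The lists $(w+2-c_\alpha)$ and $(w+2-b_\beta)$ are the weights, with multiplicities, of $\cH^0$ and $\cH^1$ for some variation if and only if
\[\sum b_\beta=\sum c_\alpha\qquad\text{and}\qquad\sum_{b_\beta\geq e}b_\beta\leq\sum_{c_\alpha>e}c_\alpha\quad\text{for all }e .\]
\end{enumerate}
\end{thm}

Ancona's theorem is the case where $M$ is the quotient of $R$ by a power of $x$ and a power of $y$ (Remark \ref{ancona}). In particular, automorphic variations satisfy $\dim\cH^1=2\dim\cH^0$. Other behaviour occurs even globally.

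\begin{prop}\label{global}
Let $S$ be a Picard modular surface of neat level for the field $\Q(\sqrt{-3})$. There is a polarizable variation of Hodge structure on the whole of $S$ such that $13\dim\cH^1=25\dim\cH^0\neq0$ at every cusp.
\end{prop}

\begin{rem}
The necessary conditions above apply to all variations on $S$, but the existence statements in the three theorems are local at the cusp. We do not determine which tables come from variations on the whole of $S$. For $n\geq3$ we compute the Hodge types from a module (Theorem \ref{syz}) without classifying them. The multiple in Theorem \ref{cone} cannot be omitted when $n=3$ (Remark \ref{multiple}).
\end{rem}

\begin{np}
In place of Kostant's theorem we use the syzygies of a module $M$, extracted from the limit mixed Hodge structure. Theorem \ref{cone} is modelled on the description of Betti tables conjectured by Boij and S\"oderberg \cite{BS} and proved by Eisenbud and Schreyer \cite{ES}. We borrow the idea of pairing a complex with vector bundles from \cite{ES}, in the form given by Eisenbud and Erman \cite{EE}. However, for $n\geq3$ the modules underlying the tables $t^\lambda$ do not have pure resolutions in general, and we need an additional Hodge-theoretic input.

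That input is Proposition \ref{vanishing}, an analogue of the vanishing $H^1(\PP^3,\mathcal{E}(-2))=0$ for instanton bundles \cite{ADHM}. Its proof applies the construction of \cite{BGG} to cohomology modules, as in \cite{LP}, and uses hard Lefschetz for convolutions on an abelian variety, in the spirit of \cite{KW}. The existence part of Theorem \ref{surfaces} comes down to the ADHM equations, which we solve by the Kempf--Ness method as in \cite{King,Nak}. For related results on Betti tables in two variables see \cite{Erm,BF}.
\end{np}

\begin{npar}{Organization of the paper}
Section 2 describes the cusp and the Hodge theory we use. Section 3 relates the degeneration to the module $M$, and Section 4 constructs variations. Theorems \ref{sets} and \ref{cone} and Corollary \ref{gap} are proved in Section 5. Section 6 treats surfaces.
\end{npar}

\begin{npar}{Notations and conventions}
We put $m=n-1$ and $\ii=\sqrt{-1}$. Hermitian forms are linear in the first variable, and a polarization has sign $(-1)^p$ on type $(p,q)$. The twist $(-1)$ adds $(1,1)$ to all types. A complex variation $\V$ is a summand of the real variation $\V\oplus\overline{\V}$, and we apply Hodge theory to it in this way.
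\end{npar}

\section{Cusps and boundary}

In this section we recall the geometry of a cusp (\ref{heis}--\ref{toroidal}) and the results we quote (\ref{hodge}). We then introduce a module over the cohomology of the toroidal boundary (\ref{defPi}--\ref{lemP}).

\begin{npar}{The Heisenberg group}\label{heis}
Write $\mathbb{B}^n=\{(\tau,z)\in\C\times\C^m:\Imag\tau>\frac12|z|^2\}$, with the cusp at infinity. Let $\fh=\C^m\oplus\R N$ be the real Lie algebra with $N$ central and
\[[v,v']=\sigma(v,v')N,\qquad\sigma(v,v')=2\Imag\langle v,v'\rangle .\]
The group $\exp\fh$ acts on the ball by
\[\exp(v+cN)\cdot(\tau,z)=\bigl(\tau+c+\ii\langle z,v\rangle+\tfrac{\ii}{2}|v|^2,\ z+v\bigr).\]
The local fundamental group $\Gamma_o$ is a lattice in $\exp\fh$, and it defines a $\Q$-structure on $\fh$. After a dilation we may assume $T=\exp N$. All complements of the centre in $\fh$ are conjugate, so we may also assume that $\C^m$ is a rational subspace. Define $x_a,y_a\in\fh_\C$ by $v=\sum_a(v_ax_a+\bar v_ay_a)$. The only non-zero brackets among them are given by
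\[[x_a,y_a]=-\ii N .\]
\end{npar}

\begin{npar}{The toroidal boundary}\label{toroidal}
A standard neighbourhood $X$ of $o$ has a projective resolution $\pi:\widetilde X\to X$, where $\widetilde X$ is a disc bundle in a negative line bundle over an abelian variety $B$ of dimension $m$, and $\pi$ contracts the zero section $B$; see \cite{Mok}. We have $\pi_1(B)=\Gamma_o/T^{\Z}$. Put
\[U=H_1(B,\C)=\fh_\C/\C N,\qquad R=\Sym U,\qquad\Lambda=H^*(B,\C)=\textstyle\bigwedge U^\vee .\]
In $U$ the $x_a$ have type $(-1,0)$ and the $y_a$ have type $(0,-1)$. Fix an ample class $\omega\in\Lambda^2$.

Let $\tilde\jmath$ be the inclusion of $\widetilde X\setminus B$ in $\widetilde X$. Let $\cK$ and $\cC$ be the restrictions to $B$ of $R^0\tilde\jmath_*\V$ and $R^1\tilde\jmath_*\V$. As $B$ is a smooth divisor, the intermediate extension of $\V[n]$ to $\widetilde X$ is $\cM=(R^0\tilde\jmath_*\V)[n]$.

A power of $T$ is a commutator in $\Gamma_o$. Taking determinants on the generalized eigenspaces of $T$, we see that $T$ acts quasi-unipotently on $\V$.
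\end{npar}

\begin{npar}{Results from Hodge theory}\label{hodge}
We use the following facts.

(a) (\cite{Sch}, \cite[\S\S2--4]{Sa2}.) The local systems $\cK$ and $\cC$ are graded-polarizable variations of mixed Hodge structure. Their fibres are $\ker N$ and $(\coker N)(-1)$, where $N=\log T$ acts on the part of the limit mixed Hodge structure on which $T$ is unipotent. Thus $\cK$ has weights $\leq w$, $\cC$ has weights $\geq w+2$, and $\gr^W_{w+2+d}\cC\cong\gr^W_{w-d}\cK$ as local systems. The Leray sequence
\begin{equation}\label{leray}
\dots\to H^{k-2}(B,\cC)\to H^k(B,\cK)\to\cH^k\to H^{k-1}(B,\cC)\to\cdots
\end{equation}
is an exact sequence of mixed Hodge structures.

(b) (\cite[\S1]{Del}, \cite{Sa1}.) A polarizable variation of Hodge structure of weight $v$ on $B$ is semisimple as a local system, and its $H^k$ is pure of weight $v+k$. As $\pi_1(B)$ is abelian, it is a sum of unitary characters tensored with constant Hodge structures.

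(c) (\cite[Th\'eor\`eme 5.3.1]{Sa1}, \cite[Theorem 3.21]{Sa2}.) Call a perverse sheaf \emph{pure} if it is a direct summand of the complex perverse sheaf underlying a polarizable real Hodge module. Such a sheaf is a sum of intersection complexes, and $\cM$ is pure. If $\cA$ is pure and $g$ is a projective morphism of analytic spaces, then $Rg_*\cA\cong\bigoplus_s\cA_s[-s]$ with $\cA_s$ pure. The $s$-th power of a relatively ample class induces an isomorphism $\cA_{-s}\cong\cA_s$.
\end{npar}

\begin{defin}\label{defPi}
Let $Y\to X\times B$ be a projective morphism, $Y_o$ the fibre of $Y$ over $o\in X$, and $\cA$ a constructible complex on $Y$. We put
\[\Pi^s(\cA)=\im\bigl(H^s_{Y_o}(Y,\cA)\to H^s(Y_o,\cA)\bigr).\]
Cup product makes $\Pi(\cA)$ a graded $\Lambda$-module. It is additive in $\cA$ and unchanged by direct image to $X\times B$. Verdier duality replaces it by its graded dual. For $Y=\widetilde X$, mapped to $B$ by the bundle projection, we write $P^k=\Pi^{k-n}(\cM)$.
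\end{defin}

\begin{lem}\label{lemP}
\begin{enumerate}
\item If $Y\to X\times B$ is finite and $\cA$ is pure, then the map $\omega^s:\Pi^{-s}(\cA)\to\Pi^s(\cA)$ is bijective for all $s\geq0$.
\item The map $H^k(B,\cK)\to\cH^k$ is surjective for $k<n$ and zero for $k\geq n$. Its kernel is $P^k$, which is pure of weight $w+k$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply \ref{hodge}(c) to $Y\to X$, for which $\omega$ is relatively ample. An intersection complex with support of positive dimension has its stalk at $o$ in negative degrees and its costalk in positive degrees. So it does not contribute to $\Pi$. Hence $\Pi^s(\cA)$ is the summand of $\cA_s$ supported at $o$, and the claim is relative hard Lefschetz.

(2) The kernel is $P^k$ by the exact sequence of local cohomology. It is pure by \eqref{leray}, because $H^k(B,\cK)$ has weights $\leq w+k$ and $H^{k-2}(B,\cC)$ has weights $\geq w+k$. The complex $R\pi_*\cM$ is the sum of $(\tau_{<n}Rj_*\V)[n]$ and of a complex supported at $o$. The adjunction map to $Rj_*\V[n]$ is the natural map on the first summand and zero on the second. This gives the first assertion.
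\end{proof}

\section{Degeneration and syzygies}

We attach to a variation a graded $R$-module (\ref{defM}) and compute the Hodge numbers of the degeneration from it (\ref{syz}). The automorphic case is recovered in \ref{ancona}.

\begin{defin}\label{defM}
For $d\geq0$ let $M_d=H^0(B,\gr^W_{w-d}\cK)$, a Hodge structure of weight $w-d$. Let $M=\bigoplus_dM_d$.

Since $\Gamma_o$ is nilpotent, $V^u$ has an invariant complement without trivial composition factors. Hence $M=\gr^W\ker(N|V^u)$ and $\dim M_d=h_d$. The Lie algebra $\fh_\C$ acts on $\ker(N|V^u)$ through its abelian quotient $U$, and it acts trivially on the graded pieces by \ref{hodge}(b). The induced maps $U\otimes M_d\to M_{d+1}$ make $M$ a graded $R$-module of finite length. We abbreviate $\Tor_s=\Tor^R_s(M,\C)$.

Let $K=\Lambda\otimes M$ be the Koszul complex of $M$. Its differential is the $\Lambda$-linear map $\partial:\Lambda^k\otimes M_d\to\Lambda^{k+1}\otimes M_{d+1}$ extending the action $M_d\to U^\vee\otimes M_{d+1}$.
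\end{defin}

\begin{lem}\label{koszul}
The maps $U\otimes M_d\to M_{d+1}$ respect Hodge types, and
\[\gr^WH^k(B,\cK)\cong H^k(K,\partial)\cong\Tor_{2m-k}(-m).\]
The subspace $W_{v+k}H^k(B,\cK)$ is the image of $H^k(B,W_v\cK)$.
\end{lem}

\begin{proof}
A non-trivial character of $\pi_1(B)$ has no cohomology. So $H^k(B,\gr^W_{w-d}\cK)=\Lambda^k\otimes M_d$, which is pure of weight $w+k-d$. These spaces form the first page of the spectral sequence of $(\cK,W)$, whose differentials are morphisms of Hodge structures. The first differential is $\Lambda$-linear, and on $M_d$ it is given by the monodromy of the extension of two adjacent graded pieces. Up to sign it is therefore $\partial$. The later differentials change the weight, so they vanish. Finally, $\Lambda^k=(\bigwedge^{2m-k}U)(-m)$.
\end{proof}

\begin{thm}\label{syz}
For any variation the following holds.
\begin{enumerate}
\item For $s<m$ the space $\Tor_s$ is concentrated in degree $s$. In particular, $M$ is generated by $M_0$.
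\item For $0\leq k\leq m$ there is an isomorphism of bigraded vector spaces
\[\gr^W\cH^k\ \oplus\ \Tor_{k-2}(1-k)\ \cong\ \Tor_{2m-k}(-m).\]
In particular, $t_{k,d}=0$ for $d<0$.
\end{enumerate}
\end{thm}

\begin{proof}
For $k\geq n$ the space $H^k(B,\cK)=P^k$ is pure of weight $w+k$ by Lemma \ref{lemP}. With Lemma \ref{koszul} this is (1). For $k\leq m$ we have $\cH^k=H^k(B,\cK)/P^k$. Moreover $\omega^{n-k}$ identifies $P^k$ with $P^{2n-k}(n-k)\cong\Tor_{k-2}(1-k)$.
\end{proof}

\begin{rem}\label{ancona}
Let $n=2$ and let $\V$ be attached to the representation of $\GL_3\times\mathbb{G}_m$ of highest weight $(a,b,c,d)$, in the notation of \cite{Anc}. Then $N$ is a highest root vector. The branching rule for the corresponding $\GL_2$ and the cocharacter of \cite[4.10]{Anc} give a basis of $M$ indexed by the pairs $a\geq s\geq b\geq s'\geq c$, with types $(s'-a-b-c-d,-s-d)$. As $M$ is generated by $M_0$, we get
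\[M\cong R/(x^{b-c+1},y^{a-b+1}),\]
with generator of type $(-a-c-d,-b-d)$. The Koszul resolution now shows that $\cH^0$ has type $(-a-b-d,-a-d)$, and that $\cH^1$ has types $(-a-b-d,-b-d+1)$ and $(-a-c-d+1,-a-d)$. With duality, this is \cite[Theorem 4.11]{Anc}.
\end{rem}

\section{Homogeneous variations}

This section provides the examples needed for the converse statements. After a general construction (\ref{homog}), we realize the tables $t^\lambda$ (\ref{siegel}) and, for surfaces, all modules (\ref{metric}--\ref{realize}).

\begin{lem}\label{homog}
Let $V=\bigoplus V^{p,q}$ be a finite-dimensional representation of $\fh_\C$ in which $x_a,y_a,N$ have types $(-1,0)$, $(0,-1)$, $(-1,-1)$. Let $Q$ be an $\fh$-invariant Hermitian form on $V$, and put $F^p=\bigoplus_{p'\geq p}V^{p',q}$. Assume that:
\begin{enumerate}
\item $N^d$ maps the part of weight $w+d$ bijectively onto the part of weight $w-d$, for all $d\geq0$;
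\item for $\Imag\tau>0$, the filtration $e^{\tau N}F$ defines a Hodge structure of weight $w$ polarized by $Q$.
\end{enumerate}
Then $F(\tau,z)=\exp(\tau N+\sum z_ax_a)F$ defines a variation of weight $w$ with $M\cong\ker N$. For $k<n$ we have $\gr^W\cH^k\cong H^k(\fh_\C,V)$, as spaces graded by weight.
\end{lem}

\begin{proof}
The operators $N$ and $x_a$ commute and send $F^p$ to $F^{p-1}$, so $F(\tau,z)$ is holomorphic and horizontal. If $(\tau',z')=\exp(v+cN)\cdot(\tau,z)$, the Baker--Campbell--Hausdorff formula gives
\[\exp(v+cN)\exp\bigl(\tau N+\textstyle\sum z_ax_a\bigr)=\exp\bigl(\tau'N+\sum z'_ax_a\bigr)\exp\bigl(\sum\bar v_ay_a\bigr).\]
The $y_a$ preserve $F$, so $F(\tau,z)$ is equivariant under $\exp\fh$. Every orbit meets $z=0$, so $F(\tau,z)$ is polarized by $Q$ everywhere. We divide by $\Gamma_o$ and obtain a variation. Its limit mixed Hodge structure along $z=0$ is the bigraded space $V$, whence $M\cong\ker N$.

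For unipotent coefficients, the cohomology of a lattice in a simply connected nilpotent Lie group is that of the Lie algebra \cite[Chapter VII]{Rag}. So the surjection $H^k(B,\cK)\to\cH^k$ is the inflation map $H^k(U,\ker N)\to H^k(\fh_\C,V)$, which preserves the gradings. By Lemma \ref{koszul} the grading splits the weight filtration of the source. By strictness it also splits that of the target.
\end{proof}

\begin{prop}\label{siegel}
For every partition $\lambda$ there is a variation of $\Q$-Hodge structure $\V_\lambda$ with $t(\V_\lambda)=t^\lambda$.
\end{prop}

\begin{proof}
Let $Z$ be the set of rational points of $\C^m\subset\fh$, and $H=\Q e\oplus Z\oplus\Q f$. Give $e$ the type $(-1,-1)$, give $f$ the type $(0,0)$, and give $Z_\C=U$ its usual types. Let $\fh$ act by
\[v\cdot f=v,\qquad v\cdot v'=\tfrac12\sigma(v,v')e,\qquad Nf=e\qquad(v,v'\in Z),\]
all other products being zero. This action preserves the symplectic form $\psi$ with $\psi(e,f)=1$, $\psi|_Z=\sigma/2$ and $Z\perp e,f$. The space $e^{\tau N}F^0$ is spanned by $f+\tau e$ and the $y_a$. It is Lagrangian, and $-\ii\psi(u,\bar u)$ is positive definite on it. So Lemma \ref{homog} gives a rational variation of weight $-1$, which is the homology of a family of abelian $n$-folds.

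Let $V_\lambda\subset H^{\otimes|\lambda|}$ be the irreducible representation of $\Sp(H)$ of highest weight $\lambda$. The same lemma gives a rational variation $\V_\lambda$ of weight $w=-|\lambda|$. Now $\fh$ is the nilradical of the stabilizer of $\Q e$, whose Levi factor is $\mathbb{G}_m\times\Sp_{2m}$. By Kostant's theorem \cite{Kos}, for $k<n$ the Levi representation $H^k(\fh,V_\lambda)$ is irreducible of highest weight
\[(\lambda_{k+1}-k;\ \lambda_1+1,\dots,\lambda_k+1,\lambda_{k+2},\dots,\lambda_n).\]
Here $\mathbb{G}_m$ acts on $e$ with weight $1$, so the Hodge weight is $w$ minus the $\mathbb{G}_m$-weight. Hence $\cH^k$ is pure of weight $w+k-\lambda_{k+1}$, and has the required dimension.
\end{proof}

\begin{lem}\label{metric}
Let $M$ be a bigraded $\C[x,y]$-module of finite length, generated by its part $M_0$ of weight $w$. Let $M_d$ be its part of weight $w-d$, and let $a,b$ be the operators by which $x,y$ act. There is a positive definite Hermitian form on $M$ for which distinct types are orthogonal and
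\[[a,a^*]+[b,b^*]=\mathrm{id}\qquad\text{on }M_d\text{ for all }d\geq1 .\]
\end{lem}

\begin{proof}
Start with any metric for which distinct types are orthogonal. Consider the group of linear automorphisms $g$ of $M$ which preserve the types and are the identity on $M_0$. On it define
\[\rho(g)=\|gag^{-1}\|^2+\|gbg^{-1}\|^2,\qquad\Psi(g)=\rho(g)-2\log|\det g|,\]
using the Hilbert--Schmidt norm. The space $M$ is spanned by vectors $a^rb^sv$ with $v\in M_0$, and $ga^rb^sv=(gag^{-1})^r(gbg^{-1})^sv$. So $\|g\|$ is bounded by a polynomial in $\rho(g)$. It follows that $\Psi\geq\rho-C\log(1+\rho)-C$ for some constant $C$. On a sublevel set of $\Psi$, therefore, $\rho(g)$ and $\|g\|$ are bounded and $|\det g|$ is bounded away from zero. Such a set is compact, so $\Psi$ has a minimum.

After changing the metric we may assume that the minimum is at $g=1$. The derivative of $\Psi$ in a Hermitian direction $\eta$ is
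\[2\operatorname{tr}\bigl(\eta\,([a,a^*]+[b,b^*]-\mathrm{id})\bigr).\]
The operator $[a,a^*]+[b,b^*]$ is Hermitian and preserves types, so the claim follows.
\end{proof}

\begin{prop}\label{realize}
Let $n=2$. Every module as in Lemma \ref{metric} is the module of a variation of weight $w$.
\end{prop}

\begin{proof}
Let $e,f$ be variables of types $(0,0)$ and $(1,1)$, and $N=e\,\partial_f$. The Hermitian form with $Q(e,e)=Q(f,f)=0$ and $Q(e,f)=\ii$ polarizes the Hodge structure of weight one with $F^1=\C(f+\tau e)$, for $\Imag\tau>0$. Extend it to $\C[e,f]$ by making different degrees orthogonal and putting
\[Q(u_1\cdots u_d,\,u'_1\cdots u'_d)=\sum_{\gamma\in\mathfrak{S}_d}\prod_rQ(u_r,u'_{\gamma(r)}).\]
The operators $e$ and $\partial_f$ commute, and their $Q$-adjoints are $-\ii\partial_f$ and $-\ii e$. On $M$, let $Q$ be $(-1)^p$ times the metric of Lemma \ref{metric} in type $(p,q)$. The $Q$-adjoints of $a$ and $b$ are $-a^*$ and $b^*$.

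Put $V=\bigoplus_dM_d\otimes\C[e,f]_d$, with the product form. It satisfies conditions (1) and (2) of Lemma \ref{homog}. Define operators on $V$ by
\[x=a\otimes e+\ii\,b^*\otimes\partial_f,\qquad y=b\otimes e-\ii\,a^*\otimes\partial_f .\]
They have types $(-1,0)$ and $(0,-1)$ and commute with $N$. Since $[a,b]=0$, and since $N$ vanishes on the summand $d=0$, we have
\[[x,y]=-\ii\,([a,a^*]+[b,b^*])\otimes e\,\partial_f=-\ii N .\]
The $Q$-adjoints of $x$ and $N$ are $-y$ and $-N$, so $Q$ is $\fh$-invariant. Thus Lemma \ref{homog} applies. On $\ker N=\bigoplus M_d\otimes e^d$ the operators $x,y$ act as $a,b$.
\end{proof}

\section{The cone of weight tables}

This section contains the proof of the main result. We first prove a vanishing theorem on a projective space (\ref{bgg}--\ref{vanishing}) and deduce linear inequalities for the weight table (\ref{functionals}--\ref{ineq}). We then solve these inequalities (\ref{greedy}) and derive the statements of the introduction (\ref{proofcone}--\ref{proofgap}).

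\begin{npar}{Notation}\label{bgg}
Let $\PP\cong\PP^{2m-1}$ be the space of lines in $U^\vee=\Lambda^1$. For a finite-dimensional graded $\Lambda$-module $\Pi$, let $\bL(\Pi)$ be the complex on $\PP$ with $\Pi^s\otimes\cO(s)$ in degree $s$, whose differential at the point $[\xi]$ is multiplication by $\xi$. The functor $\bL$ is exact and sends free modules to acyclic complexes. It commutes with tensor products, where $\xi$ acts on a tensor product as a graded derivation. We call $\Pi$ \emph{centred} if for all $\xi\neq0$ the complex $(\Pi,\xi)$ has cohomology only in degree $0$.

Put $\cH^k_l=\gr^W_{w+n-l}\cH^k$. For $k\leq m$ its dimension is $t_{k,l-n+k}$, and it vanishes unless $l\geq n-k$.
\end{npar}

\begin{lem}\label{filtered}
\begin{enumerate}
\item Up to a shift, $\bL(\Pi(\cM))$ is isomorphic in the derived category to a complex with a finite increasing filtration, whose $l$-th graded piece is quasi-isomorphic to $\bigoplus_{k\leq m}\cH^k_l\otimes\cO(-l)[-k]$.
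\item The module $\Pi(\cM)$ is centred.
\end{enumerate}
\end{lem}

\begin{proof}
Since $P^k$ is pure of weight $w+k$, the $\Lambda$-linear map
\[H^*(B,\cK)\to H^*(B,\gr^W_w\cK)=\Lambda\otimes M_0\]
embeds $P=\bigoplus P^k$ in $K$ as a $\Lambda$-submodule killed by $\partial$. By Lemmas \ref{lemP} and \ref{koszul}, $H^k(K/P,\partial)$ is $\gr^W\cH^k$ for $k\leq m$, and is zero for $k>m$.

Give $\Lambda^k\otimes M_d$ the index $l=n-k+d$. Then $\partial$ preserves $l$, while $\xi$ lowers it by one and anticommutes with $\partial$. Tensoring the part of index $l$ with $\cO(-l)$, and using the differential $\partial+\xi$, we get an exact sequence of complexes of vector bundles
\[0\to\widetilde P\to\widetilde K\to\widetilde{K/P}\to0,\]
where $\widetilde P$ is $\bL(\Pi(\cM))$ shifted by $n$. Filtering $\widetilde K$ by $d$ gives graded pieces which come from free $\Lambda$-modules. So $\widetilde K$ is exact on every fibre, and $\widetilde{K/P}\simeq\widetilde P[1]$. Filtering $\widetilde{K/P}$ by $l$ proves (1).

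The same filtration shows that $H^k(P,\xi)=H^{k-1}(K/P,\partial+\xi)=0$ for $k>n$. So $(\Pi(\cM),\xi)$ is exact in positive degrees. Applying this to the dual variation gives exactness in negative degrees.
\end{proof}

\begin{lem}\label{lefschetz}
If $\omega^s:\Pi^{-s}\to\Pi^s$ is bijective for all $s\geq0$, then $R\Gamma(\PP,\bL(\Pi)(-m))=0$.
\end{lem}

\begin{proof}
As $\omega^{m+1}=0$, the module $\Pi$ lives in degrees $|s|\leq m$. The class $\omega^m$ spans the socle of $\Lambda$. So the map $\Lambda\otimes\Pi^{-m}\to\Pi$ is injective, and it is bijective in degrees $\pm m$. Its source is free, so we may replace $\Pi$ by its cokernel. The terms of $\bL(\Pi)(-m)$ are then sums of line bundles $\cO(r)$ with $-2m<r<0$, which have no cohomology.
\end{proof}

\begin{npar}{Homogeneous bundles}\label{bott}
Suppose $m\geq2$, and let $C\subset B$ be a smooth curve cut out by very ample divisors. Then $U^\vee$ is a Hodge substructure of $H^1(C,\C)$, and the cup product restricts to a symplectic form on it. Let $\cN$ be the bundle on $\PP$ with fibre $\xi^\perp/\C\xi$ at $[\xi]$. The $\Lambda$-module $\Pi_C=H^*(C,\C)[1]$ is centred. The cohomology bundle of $\bL(\Pi_C)$ is the sum of $\cN$ and of a trivial bundle, which comes from the orthogonal of $U^\vee$ in $H^1(C,\C)$.

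The bundle $\cN$ is homogeneous under $\Sp(U^\vee)$, and corresponds to the standard representation of $\Sp_{2m-2}$. For a set $A=\{a_1>\dots>a_{m-1}\}$ of positive integers, let $\cN_A$ correspond to the irreducible representation of highest weight $(a_r-m+r)_{1\leq r<m}$. It is a direct summand of a tensor power of $\cN$. If $m=1$, put $A=\emptyset$ and $\cN_A=\cO$.

For any finite set $A$ write $\phi_A(l)=\prod_{a\in A}(l^2-a^2)$. The highest weight of $\cN_A(-l-m)$, plus the half-sum of the positive roots, is $(-l,a_1,\dots,a_{m-1})$. Bott's theorem \cite{Bott} and Weyl's dimension formula therefore give the following, for $l>0$. The bundle $\cN_A(-l-m)$ has cohomology only in degree
\[2m-1-\#\{a\in A:a>l\},\]
and this cohomology has dimension $\kappa_A\,l\,|\phi_A(l)|$, where $\kappa_A>0$ does not depend on $l$.
\end{npar}

\begin{prop}\label{vanishing}
For every variation and every set $A$ of $m-1$ positive integers,
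\[R\Gamma\bigl(\PP,\ \bL(\Pi(\cM))\otimes\cN_A(-m)\bigr)=0 .\]
\end{prop}

\begin{proof}
By \ref{bott} it suffices to prove that $R\Gamma(\PP,\bL(\Pi)(-m))=0$ for $\Pi=\Pi(\cM)\otimes\Pi_C^{\otimes r}$ and $r\geq0$ (only $r=0$ if $m=1$). This module is centred, by Lemma \ref{filtered} and the K\"unneth formula.

Let $p:\widetilde X\to B$ be the bundle projection, and consider the projective morphism
\[g:\widetilde X\times C^r\to X\times B,\qquad(u,c_1,\dots,c_r)\mapsto(\pi(u),\ p(u)+c_1+\dots+c_r).\]
The perverse sheaf $\cA=\cM\boxtimes\C_{C^r}[r]$ is pure. The addition map pulls back a class of $H^1(B)$ to the sum of its pull-backs from the factors. So $\Pi(\cA)=\Pi$ as $\Lambda$-modules. By \ref{hodge}(c),
\[\Pi\cong\bigoplus_s\Pi(\cA_s)[-s],\]
where the $\cA_s$ are pure perverse sheaves on $X\times B$ and $\cA_s\cong\cA_{-s}$.

Let $\xi\neq0$. As $\Pi$ is centred, $(\Pi(\cA_s),\xi)$ has cohomology only in degree $-s$. As $\cA_s\cong\cA_{-s}$, it also has cohomology only in degree $s$. For $s\neq0$ the complex $\bL(\Pi(\cA_s))$ is thus exact on every fibre, hence acyclic. So $\bL(\Pi)\simeq\bL(\Pi(\cA_0))$, and we conclude by Lemmas \ref{lemP}(1) and \ref{lefschetz}.
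\end{proof}

\begin{npar}{Notation}\label{functionals}
We consider finitely supported arrays $\nu=(\nu_k(l))$, indexed by $0\leq k\leq m$ and $l\geq n-k$. The array of a variation is
\[\nu_k(l)=l\cdot\dim\cH^k_l .\]
For a finite set $A$ of positive integers, put $\iota_A(k,l)=k-\#\{a\in A:a>l\}$. Note that $(-1)^{\iota_A(k,l)}|\phi_A(l)|=(-1)^k\phi_A(l)$. Given integers $s,e$, let $D$ be the set of pairs $(k,l)$ such that
\[\iota_A<s,\qquad\text{or}\quad\iota_A=s\text{ and }l\leq e,\qquad\text{or}\quad\iota_A=s+1\text{ and }l<e .\]
We define
\[\Phi_{A,s,e}(\nu)=\sum_{(k,l)\in D}(-1)^{\iota_A(k,l)-s}\,|\phi_A(l)|\,\nu_k(l).\]
\end{npar}

\begin{prop}\label{ineq}
Let $\nu$ be the array of a variation. For all $A$ with $|A|\leq m-1$ and all $s,e$ we have
\begin{equation}\label{eqineq}
\Phi_{A,s,e}(\nu)\leq0\qquad\text{and}\qquad\sum_{k,l}(-1)^k\phi_A(l)\,\nu_k(l)=0 .
\end{equation}
\end{prop}

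\begin{proof}
Let first $|A|=m-1$. Tensor the filtered complex of Lemma \ref{filtered} with $\cN_A(-m)$. By Proposition \ref{vanishing}, the resulting hypercohomology spectral sequence converges to zero. By \ref{bott}, the pair $(k,l)$ contributes to its first page a space of dimension $\kappa_A|\phi_A(l)|\nu_k(l)$, in total degree $2m-1+\iota_A(k,l)$. Each differential raises the total degree by one and strictly lowers $l$.

So a homogeneous basis of the first page can be divided into pairs, whose members have invariants $(\iota,l)$ and $(\iota+1,l')$ with $l'<l$. By the definition of $D$, every basis vector counted positively in $\kappa_A\Phi_{A,s,e}(\nu)$ has a partner which is counted negatively. This proves the inequality.

If $|A|=m-1-r$, let $A'$ be the union of $A$ and of $r$ further integers $a$ tending to infinity. Then $\Phi_{A',s-r,e}(\nu)/\prod a^2$ tends to $\Phi_{A,s,e}(\nu)$, so the inequality persists. The equality follows by taking $s$ large, once even and once odd.
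\end{proof}

\begin{npar}{Pure arrays}\label{pure}
Let $L=(l_s>\dots>l_m)$ be a sequence of positive integers, \emph{starting at} $s\in\{0,\dots,m\}$. Let $\pi^L$ be the array whose non-zero entries are
\[\pi^L_k(l_k)=\prod_{h\neq k}|l_k^2-l_h^2|^{-1}\qquad(s\leq h,k\leq m).\]
Lagrange interpolation at the points $l_k^2$ gives
\begin{equation}\label{lagrange}
\sum_{k,l}(-1)^{k-s}\phi_A(l)\,\pi^L_k(l)=\begin{cases}0&\text{if }|A|<m-s,\\1&\text{if }|A|=m-s.\end{cases}
\end{equation}
For $L'$ starting at $s'$, we write $L'\leq L$ if $s'\leq s$ and $l'_k\leq l_k$ for all $k\geq s$.
\end{npar}

\begin{prop}\label{greedy}
Let $\nu$ be an array of non-negative rational numbers satisfying \eqref{eqineq}. Then $\nu$ is a positive rational combination of arrays $\pi^L$, where the sequences $L$ start at $0$ and form a chain.
\end{prop}

\begin{proof}
We run an algorithm which maintains a sequence $L=(l_s>\dots>l_m)$ and a decomposition
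\[\nu=\sum_{L'\leq L}c_{L'}\pi^{L'}+\nu',\qquad c_{L'}\in\Q_{\geq0}.\]
Here $\nu'$ is non-negative and supported on the pairs $(k,l)$ with $k\geq s$ and $l\geq l_k$. We begin with $L=(n,\dots,1)$ and $\nu'=\nu$.

At each step, transfer from $\nu'$ to the sum the largest multiple of $\pi^L$ which keeps $\nu'$ non-negative. If row $s$ of $\nu'$ is now zero, delete $l_s$ from $L$. Otherwise take the smallest $k\geq s$ with $\nu'_k(l_k)=0$, and increase $l_k$ by one.

We must check that $L$ stays strictly decreasing. If not, then before the increase we have $k>s$ and $l_{k-1}=l_k+1$. Call this number $e$. Then $\nu'_{k-1}(e)>0$, and row $k$ of $\nu'$ is supported in $l\geq e$. Let $A$ be the set of the $l_h$ with $h\neq k-1,k$, so that $|A|=m-s-1$. We evaluate $\Phi=\Phi_{A,s,e}$. Only pairs $(h,l)$ with $l\notin A$ matter.

Let $(h,l)$ be such a pair in the support of some $\pi^{L'}$ with $L'\leq L$.
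\begin{itemize}
\item If $h<k-1$, then $h<s$ or $l<l_h$, so $\iota_A<s$.
\item If $h=k-1$, then $l\leq e$ and $\iota_A\leq s$.
\item If $h\geq k$, then $l<e$ and $\iota_A\leq s+1$.
\end{itemize}
In all cases $(h,l)\in D$. Hence $\Phi(\pi^{L'})=0$ by \eqref{lagrange}.

Now let $(h,l)$ be such a pair in the support of $\nu'$.
\begin{itemize}
\item If $h\leq k-1$, then $\iota_A\geq s$, and $l>e$ unless $(h,l)=(k-1,e)$.
\item If $h=k$, then $l\geq e$ and $\iota_A\geq s+1$.
\item If $h>k$, then $l>l_h$, so $\iota_A\geq s+2$.
\end{itemize}
The only one of these pairs in $D$ is $(k-1,e)$, for which $\iota_A=s$. So $\Phi(\nu)=|\phi_A(e)|\,\nu'_{k-1}(e)>0$, which contradicts \eqref{eqineq}.

An entry of $L$ is increased only when row $s$ of $\nu'$ is non-zero, so all entries stay bounded. The algorithm therefore ends with $L$ empty and $\nu'=0$. The sequences used form a chain.

Suppose that some $L'$ with $c_{L'}>0$ starts at $s\geq1$, and choose $s$ maximal. Take $|A|=m-s$. By \eqref{lagrange}, the equality in \eqref{eqineq} says that the sum of the $c_{L'}$, over all $L'$ starting at $s$, is zero. This is absurd.
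\end{proof}

\begin{npar}{Proof of Theorem \ref{cone}}\label{proofcone}
The formula $l_k=\lambda_{k+1}+n-k$ is an order-preserving bijection between partitions and sequences $L$ starting at $0$. By Weyl's formula, the entry in row $k$ of $t^\lambda$ equals
\[\prod_{h\neq k}l_h\prod_{\substack{h<h'\\h,h'\neq k}}(l_h^2-l_{h'}^2)\]
up to a positive rational factor depending only on $m$. So the array of $\V_\lambda$ is a positive rational multiple of $\pi^L$. The decomposition now follows from Propositions \ref{ineq} and \ref{greedy}.

For uniqueness, note that $\lambda^1_{k+1}$ is the smallest $d$ with $t_{k,d}\neq0$. At least one non-zero entry of $t^{\lambda^1}$ sits at a place where all later tables of the chain vanish. Hence $c_1$ is the largest number such that $t(\V)-c_1t^{\lambda^1}\geq0$. We conclude by induction on $r$.

For the converse, tensor each $\V_\lambda$ of Proposition \ref{siegel} with a constant polarizable $\Q$-Hodge structure of rank two, so as to reach the prescribed weight. Then clear denominators and take direct sums.\qed
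\end{npar}

\begin{npar}{Proof of Theorem \ref{sets}}
As $\lambda$ varies, $(w+k-\lambda_{k+1})_{0\leq k<n}$ runs through all strictly increasing sequences of integers bounded by $w+n-1$. By Theorem \ref{cone}, the possible tuples $(\Sigma_k)$ are exactly the termwise unions of finitely many such sequences. A non-empty union satisfies the stated conditions. Conversely, if the conditions hold, $(\Sigma_k)$ is the union of the strictly increasing sequences
\[(\min\Sigma_0,\dots,\min\Sigma_{k-1},\ v,\ \max\Sigma_{k+1},\dots,\max\Sigma_{n-1})\]
for $0\leq k<n$ and $v\in\Sigma_k$.\qed
\end{npar}

\begin{npar}{Proof of Corollary \ref{gap}}\label{proofgap}
By duality, (1) means that $t_{k,d}=0$ for all $k<n$ and $d<g$. So both (1) and (2) say that $\lambda_n\geq g$ for all partitions $\lambda$ occurring in Theorem \ref{cone}.

Take Euler characteristics in \eqref{leray}, weight by weight. The contributions of $\cK$ and $\cC$ are $u^n(1-u^{-1})^{2m}\sum h_du^d$ and $-u^n(1-u^{-1})^{2m}\sum h_du^{-d-2}$. Hence
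\[\sum_{k=0}^{2n-1}\sum_l(-1)^k\dim\cH^k_l\ u^l=E(u).\]
The terms with $l>0$ are those with $k<n$. Let $g_0$ be the smallest $\lambda_n$ which occurs. By Theorem \ref{cone}, the smallest positive $l$ with some $\cH^k_l\neq0$ is $g_0+1$, and it arises only for $k=n-1$. So no cancellation takes place, and $g_0+1$ is the smallest positive exponent of $E$.\qed
\end{npar}

\begin{rem}\label{multiple}
For $n=3$ the table $\frac15(t^{(1,0,0)}+t^{(1,1,0)})$ is integral. Its non-zero entries are $t_{0,1}=1$, $t_{1,0}=t_{1,1}=2$ and $t_{2,0}=6$. Suppose it came from a variation. The space $\Tor_k^R(M^\vee,\C)$ is dual to $\Tor_{4-k}$ up to a shift. By Theorem \ref{syz}, $M^\vee$ would then be a cyclic module with two independent linear relations. Their Koszul syzygy would give $t_{2,1}\neq0$. So this table is not realized.
\end{rem}

\section{Picard modular surfaces}

In this section $n=2$. We prove Theorem \ref{surfaces} (\ref{proofsurf}), and then construct the global example (\ref{hesse}--\ref{proofglobal}).

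\begin{npar}{Proof of Theorem \ref{surfaces}}\label{proofsurf}
Part (1) is Theorem \ref{syz} together with Proposition \ref{realize}.

(2) Let $F_2$ and $F_1$ be the free bigraded $R$-modules having one generator of type $(p-1,q-1)$ for each member $(p,q)$ of the first and second list respectively. Such a generator has degree $l=w+2-p-q\geq1$. By (1), the lists occur if and only if there is a minimal bigraded resolution
\begin{equation}\label{res}
0\to F_2\xrightarrow{\ \varphi\ }F_1\to F_0\to M\to0
\end{equation}
with $M$ of finite length and $F_0$ generated in degree $0$.

The entry of a minimal bigraded map $\varphi$ from $(p,q)$ to $(p',q')$ is a scalar multiple of $x^{p'-p}y^{q'-q}$. The scalar is arbitrary if $I(p',q')\subsetneq I(p,q)$, and is zero otherwise. Let $\widetilde F_r$ be the sheaf on $\PP^1$ associated with $F_r$. The group $H^1(\PP^1,\cO(-l-1))$ has as basis the monomials $x^{-\alpha}y^{-\beta}$ with $\alpha,\beta\geq1$ and $\alpha+\beta=l+1$. So the generator attached to $(p,q)$ contributes to $H^1(\widetilde F_r(-1))$ one vector of type $(s,w+1-s)$ for each $s\in I(p,q)$. In this type, the map
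\[H^1(\varphi):H^1(\widetilde F_2(-1))\to H^1(\widetilde F_1(-1))\]
is given by the submatrix of scalars indexed by the intervals containing $s$. Its determinant is defined and not identically zero exactly when the bijection in the statement exists. Only finitely many $s$ matter. Hence the condition in (2) holds if and only if $H^1(\varphi)$ is bijective for some minimal $\varphi$.

If \eqref{res} exists, then $H^1(\varphi)$ is bijective, because $\widetilde F_0(-1)$ has no cohomology. Conversely, suppose that $H^1(\varphi)$ is bijective. As $\widetilde F_2(-1)$ and $\widetilde F_1(-1)$ have no sections, the cone of the map between them has no hypercohomology. A complex on a smooth curve is the sum of its shifted cohomology sheaves. So the kernel and cokernel of $\widetilde F_2\to\widetilde F_1$ have no cohomology after twisting by $\cO(-1)$, which means that they are trivial bundles. The kernel is zero, since $\widetilde F_2$ has no sections. Let $F_0$ be the module of twisted global sections of the cokernel. It is free, bigraded and generated in degree $0$, and taking twisted global sections yields \eqref{res}.

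(3) The $c_\alpha$ and $b_\beta$ are the lengths of the intervals. Summing the bijections of (2) over $s$ shows that the conditions are necessary.

Conversely, let $\ell=\sum b_\beta=\sum c_\alpha$. Cut $\{1,\dots,\ell\}$ into consecutive blocks in two ways, once with the lengths $c_\alpha$ and once with the lengths $b_\beta$, both in decreasing order. By the inequalities, a $b$-block is strictly shorter than every $c$-block it meets. So it lies in one $c$-block, or it straddles two consecutive ones $J$ and $J'$.

Treat the straddling blocks from left to right. If one has length $e$, translate $J'$ and all subsequent blocks of both kinds by $-e$. Then replace the straddling block by the new intersection $J\cap J'$. This is an interval of length $e$, and it is the disjoint union of the old part in $J$ and the translated part in $J'$.

Let each element of $\{1,\dots,\ell\}$ move with its $c$-block. At the end, these elements index both the disjoint union of the $c$-intervals and the disjoint union of the $b$-intervals, compatibly with positions in $\Z$. The $b$-interval of each element is properly contained in its $c$-interval. This gives the bijections required in (2).\qed
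\end{npar}

\begin{npar}{The Hesse arrangement}\label{hesse}
Write
\[F=(u_0^3-u_1^3)(u_1^3-u_2^3)(u_2^3-u_0^3)=\ell_1\cdots\ell_9 .\]
The nine lines $\ell_a=0$ meet in twelve triple points, four on each line, and nowhere else. In the dual plane $\check\PP^2$ we get the twelve lines of the Hesse arrangement, with the nine quadruple points $[\ell_a]$.

These twelve lines are the mirrors, of order three, of the reflection group $G_{25}$, whose orbit space and discriminant are those of $\mathfrak{S}_4$ \cite{OS}. Picard's period map uniformizes the projectivized orbit space, minus one cusp, by the Picard modular group of $\Q(\sqrt{-3})$, with order six along the discriminant \cite{Hol,CHL}. Consequently $\check\PP^2\setminus\{[\ell_1],\dots,[\ell_9]\}=\Gamma_0\backslash\mathbb{B}^2$ for a subgroup $\Gamma_0$ of finite index in that group. The quotient map is ramified exactly along the twelve lines, with order two, and the $[\ell_a]$ are the cusps.

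Let $s$ be a linear form vanishing at no triple point. Let $Y_s\subset\PP^2$ be the complement of $sF=0$, and put
\[V_s=H^2\bigl(Y_s,(F/s)^{1/4}\bigr),\]
where a multivalued function stands for the rank one local system it spans. After blowing up the triple points, the boundary has normal crossings and the local monodromies are $\pm\ii$. So cohomology and compactly supported cohomology agree, and they live in degree two. Hence the $V_s$ form a polarizable variation of weight two, defined over $\Z[\ii]$. Its rank is the Euler characteristic of $Y_s$, namely $9+7=16$. Rotating $s$ by scalars acts on it by $\pm\ii$.
\end{npar}

\begin{lem}\label{monodromy}
The monodromy of $V_s$ around a line of the Hesse arrangement is an involution whose $(-1)$-eigenspace has dimension two. The monodromy $T_0$ around $[\ell_a]$, along a general line through this point, has two unipotent Jordan blocks of size two, eight of size one, and four blocks of size one with eigenvalue $-1$.
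\end{lem}

\begin{proof}
Consider a pencil $s=\ell-\epsilon\ell'$ with $\ell'$ general, and put $g=\ell/\ell'$. Here $\ell$ is either a general form vanishing at one triple point, or $\ell_1$. Let $\cW$ be the semisimple local system formed by the first intersection cohomology of the general lines $g=\mathrm{const}$, with coefficients in $(F/\ell')^{1/4}$.

Blow up the base point of the pencil and the triple points. When $\ell=\ell_1$, the local system $(F/s)^{1/4}$ extends over a copy of $\C^*$ in the exceptional curve of the base point. It is non-trivial there, so the cohomology is unchanged. Along the rest of the boundary its intermediate extension is the extension by zero. On each fibre of $g$, this sheaf is zero or is a non-trivial rank one local system on a punctured line, extended by zero. So the direct image under $g$ lives in degree one, and by the decomposition theorem it is an intermediate extension. We find
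\[V_s=IH^1\bigl(\PP^1,\cW\otimes(g-\epsilon)^{-1/4}\bigr),\]
a middle convolution of $\cW$.

We use Katz's formula for the local monodromy (\cite[\S3.3]{Katz}, see also \cite{DR}). It says that, if $g^{1/4}$ is not a summand of $\cW$, the monodromy at $0$ on $V_s$ modulo invariants is $-\ii$ times the monodromy at $0$ on $\cW$ modulo invariants.

In the first case, three branch points collide at $g=0$. The monodromy of $\cW$ is semisimple, with eigenvalue $\ii^3$ twice and all other eigenvalues $1$. So $g^{1/4}$ is not a summand, and $V_s$ modulo invariants is a plane on which the monodromy is $-1$.

In the second case $\cW=g^{1/4}\otimes\cW'$, where $\cW'$ has rank six and is defined by $(\ell_2\cdots\ell_9)^{1/4}$. At $g=0$ the eight branch points collide in four pairs. So the monodromy of $\cW'$ is semisimple, with eigenvalue $-1$ four times and $1$ twice. A constant summand of $\cW'$ would give a non-zero $H^1$ of the complement of these eight lines, with coefficients in $(\ell_2\cdots\ell_9)^{1/4}$. This group vanishes by the argument of \ref{hesse}. Hence $T_0$ acts on $V_s$ modulo invariants as the monodromy of $\cW'$ does, which gives the stated Jordan form. The other points $[\ell_a]$ are treated in the same way.
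\end{proof}

\begin{npar}{Proof of Proposition \ref{global}}\label{proofglobal}
Let $G\subset\GL_{16}(\Z[\ii])$ be the monodromy group of the $V_s$, and $G'$ its congruence subgroup of level three. By Lemma \ref{monodromy} we have a homomorphism $\Gamma_0\to G/\langle\ii\rangle$. As $G'$ embeds in $G/\langle\ii\rangle$, this lifts to a homomorphism $\Gamma'\to G'$ on every small enough subgroup $\Gamma'$ of finite index. The period map then has trivial monodromy around the mirrors, so it extends across them \cite[\S4]{Sch}. We obtain a variation on all of $\Gamma'\backslash\mathbb{B}^2$.

Fix a cusp of this surface, and let $V$ be a nearby fibre. Quasi-unipotent elements of $G'$ are unipotent, so $T$ is unipotent. By \ref{hodge}(b), the eigenvalues of all elements of $\Gamma'_o$ then have absolute value one. By Kronecker's theorem they are roots of unity, so $V^u=V$. Lemma \ref{monodromy} gives $\dim M_0=12$, $\dim M_1=2$ and $M_d=0$ for $d\geq2$.

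We have $T_0=r_1r_2r_3r_4$, where the $r_a$ are the monodromies around the four Hesse lines through the cusp. The element $T_0$ commutes with the $r_a$ and with $\fh$. Each $r_a$ comes from a reflection of order two fixing the cusp, so it normalizes $\fh$, fixes $N$, and acts on $U$ by $-1$.

Write $V=V'\oplus V''$, where $V''$ is the $(-1)$-eigenspace of $T_0$ and $T_0$ is unipotent on $V'$. Decompose $M=M'\oplus M''$ accordingly; then $M''=M''_0$. Some $r_a$ is non-trivial on $V''$, so $r_a-1$ has rank at most one on $V'$. As $M_1$ appears twice in $\gr^WV'$, the involution $r_a$ is trivial on $M_1$. Hence $U$ kills the $r_a$-invariants of $M'_0$. So the vectors of $M_0$ killed by $U$ form a subspace of codimension at most one. The codimension is exactly one, because $M_0$ generates $M$.

The socle of $M$ therefore has dimension $11+2=13$. By Theorem \ref{syz},
\[\dim\cH^0=\dim\Tor_2=13,\qquad\dim\cH^1=\dim\Tor_0+\dim\Tor_2=25 .\]

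Finally, Hermitian forms of signature $(2,1)$ over $\Q(\sqrt{-3})$ are all similar. So each component of $S$ has a finite \'etale cover of the form $\Gamma'\backslash\mathbb{B}^2$. We take the direct image of our variation under this cover. Its degeneration at a cusp of $S$ is the sum of the degenerations at the cusps above it.\qed
\end{npar}

\begin{thebibliography}{ADHM}

\bibitem[Anc]{Anc} G.~Ancona, \emph{Degeneration of Hodge structures over Picard modular surfaces}, arXiv:1403.5187.

\bibitem[ADHM]{ADHM} M.~Atiyah, V.~Drinfeld, N.~Hitchin and Yu.~Manin, \emph{Construction of instantons}, Phys. Lett. A 65 (1978).

\bibitem[BGG]{BGG} I.~Bernstein, I.~Gelfand and S.~Gelfand, \emph{Algebraic bundles over $\PP^n$ and problems of linear algebra}, Funct. Anal. Appl. 12 (1978).

\bibitem[BF]{BF} M.~Boij and G.~Fl{\o}ystad, \emph{The cone of Betti diagrams of bigraded artinian modules of codimension two}, arXiv:1001.3238.

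\bibitem[BS]{BS} M.~Boij and J.~S\"oderberg, \emph{Graded Betti numbers of Cohen--Macaulay modules and the multiplicity conjecture}, J. London Math. Soc. 78 (2008).

\bibitem[Bot]{Bott} R.~Bott, \emph{Homogeneous vector bundles}, Ann. of Math. 66 (1957).

\bibitem[BW]{BW} J.~I.~Burgos and J.~Wildeshaus, \emph{Hodge modules on Shimura varieties and their higher direct images in the Baily--Borel compactification}, Ann. Sci. \'Ecole Norm. Sup. 37 (2004).

\bibitem[Cav]{Cav} M.~Cavicchi, \emph{On the boundary and intersection motives of genus 2 Hilbert--Siegel varieties}, Doc. Math. 24 (2019).

\bibitem[Clo]{Clo} G.~Clo\^itre, \emph{On the interior motive of certain Shimura varieties: the case of Picard varieties}, arXiv:1705.03235.

\bibitem[CHL]{CHL} W.~Couwenberg, G.~Heckman and E.~Looijenga, \emph{Geometric structures on the complement of a projective arrangement}, Publ. Math. IH\'ES 101 (2005).

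\bibitem[Del]{Del} P.~Deligne, \emph{Un th\'eor\`eme de finitude pour la monodromie}, in: Discrete groups in geometry and analysis, Progr. Math. 67, Birkh\"auser, 1987.

\bibitem[DR]{DR} M.~Dettweiler and S.~Reiter, \emph{Middle convolution of Fuchsian systems and the construction of rigid differential systems}, J. Algebra 318 (2007).

\bibitem[EE]{EE} D.~Eisenbud and D.~Erman, \emph{Categorified duality in Boij--S\"oderberg theory and invariants of free complexes}, J. Eur. Math. Soc. 19 (2017).

\bibitem[ES]{ES} D.~Eisenbud and F.-O.~Schreyer, \emph{Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc. 22 (2009).

\bibitem[Erm]{Erm} D.~Erman, \emph{The semigroup of Betti diagrams}, Algebra Number Theory 3 (2009).

\bibitem[Hol]{Hol} R.-P.~Holzapfel, \emph{Geometry and arithmetic around Euler partial differential equations}, Reidel, 1986.

\bibitem[Kat]{Katz} N.~Katz, \emph{Rigid local systems}, Ann. of Math. Studies 139, Princeton, 1996.

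\bibitem[Kin]{King} A.~King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. 45 (1994).

\bibitem[Kos]{Kos} B.~Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961).

\bibitem[KW]{KW} T.~Kr\"amer and R.~Weissauer, \emph{Vanishing theorems for constructible sheaves on abelian varieties}, J. Algebraic Geom. 24 (2015).

\bibitem[LP]{LP} R.~Lazarsfeld and M.~Popa, \emph{Derivative complex, BGG correspondence, and numerical inequalities for compact K\"ahler manifolds}, Invent. Math. 182 (2010).

\bibitem[Mok]{Mok} N.~Mok, \emph{Projective algebraicity of minimal compactifications of complex-hyperbolic space forms of finite volume}, in: Perspectives in analysis, geometry, and topology, Progr. Math. 296, Birkh\"auser, 2012.

\bibitem[Nak]{Nak} H.~Nakajima, \emph{Lectures on Hilbert schemes of points on surfaces}, Amer. Math. Soc., 1999.

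\bibitem[OS]{OS} P.~Orlik and L.~Solomon, \emph{Discriminants in the invariant theory of reflection groups}, Nagoya Math. J. 109 (1988).

\bibitem[Pin]{Pink} R.~Pink, \emph{On $\ell$-adic sheaves on Shimura varieties and their higher direct images in the Baily--Borel compactification}, Math. Ann. 292 (1992).

\bibitem[Rag]{Rag} M.~S.~Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem[Sa1]{Sa1} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS 24 (1988).

\bibitem[Sa2]{Sa2} M.~Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990).

\bibitem[Sch]{Sch} W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973).

\bibitem[Wi1]{WPic} J.~Wildeshaus, \emph{On the interior motive of certain Shimura varieties: the case of Picard surfaces}, Manuscripta Math. 148 (2015).

\bibitem[Wi2]{WSie} J.~Wildeshaus, \emph{On the intersection motive of certain Shimura varieties: the case of Siegel threefolds}, Ann. K-Theory 4 (2019).

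\end{thebibliography}

\end{document}
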